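\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}_\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\kk}{\vec{\kappa}}
\newcommand{\ns}{\nabla_s}
\newcommand{\ps}{\partial_s}
\newcommand{\pt}{\partial_t}
\newcommand{\po}{\partial_t^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{#1 Step} \underline{#2}.\par\smallskip}

\begin{document}

\title{Flow of elastic networks:\\ global existence through singularities and convergence}
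\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Long-time existence for the elastic flow of three curves in $\R^n$ joined at a triple junction is known under two hypotheses on the evolution: no curve shrinks to a point, and the tangents at the junction do not become collinear. We show that each of them can fail in finite time, and we continue the flow past these events. For all positive length weights the flow extends uniquely through the collapse of a curve, as long as the other two are not collinear. If no weight is the sum of the other two, in particular for equal weights, no hypothesis is needed. Every network of finite energy then starts a global generalised solution, which is strong outside a compact set of times of zero $\mathcal H^{4/7}$-measure and converges to a critical network.
\end{abstract}

\tableofcontents

\section{Introduction}

We study three elastic curves in $\R^n$, $n\ge2$, which issue from a movable junction $p$ and end at three distinct fixed points $P_1,P_2,P_3$. The network moves by steepest descent of its bending energy plus its weighted length. Two things can go wrong, see Figure~\ref{fig}: a curve may shrink to a point, or the tangents at the junction may line up. Our aim is to follow the flow through both events and up to $t=\infty$.

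\begin{figure}[h]
\centering
\setlength{\unitlength}{.5mm}
\begin{picture}(240,50)
\put(0,25){\circle*{2}}\put(60,48){\circle*{2}}\put(60,2){\circle*{2}}
\qbezier(0,25)(15,29)(30,25)\qbezier(30,25)(40,42)(60,48)\qbezier(30,25)(42,10)(60,2)
\put(110,25){\circle*{2}}\put(135,48){\circle*{2}}\put(135,2){\circle*{2}}
\qbezier(110,25)(116,42)(135,48)\qbezier(110,25)(118,10)(135,2)
\put(175,25){\circle*{2}}\put(235,48){\circle*{2}}\put(235,2){\circle*{2}}
\qbezier(175,25)(190,25)(203,25)\qbezier(203,25)(225,25)(235,48)\qbezier(203,25)(225,25)(235,2)
\end{picture}
\caption{A regular network, a collapsed curve, and a collinear junction}\label{fig}
\end{figure}

For a single closed or clamped curve the elastic flow is global and converges \cite{DKS,DPS,MP}. The flow of networks was proposed in \cite{BGN}, and its short-time theory was developed in \cite{GMP1,GMP2,DLP2}. Dall'Acqua, Lin and Pozzi \cite{DLP} proved long-time existence and sub-convergence in $\R^n$, \emph{assuming} that the lengths stay bounded from below and that the junction stays uniformly non-collinear. Garcke, Menzel and Pluda \cite{GMP2} independently obtained the corresponding existence result in the plane, and raised the question of defining the flow past singularities; see also the survey \cite{MPP}. Recently Benatti and Pluda \cite{BP} extended conditional long-time existence to planar flows of any order and to a large class of boundary conditions. They mention that degeneration occurs in examples, and they leave the asymptotic behaviour open. To our knowledge, neither a continuation past a degeneration nor convergence of the whole flow has been proved.

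\bigskip

We now fix the setting. Let $I=(0,1)$. For a regular curve we denote by $s$ the arc-length, by $\tau$ the unit tangent, by $\kk=\ps\tau$ the curvature vector and by $\ns$ the normal part of $\ps$. Given $\lambda_1,\lambda_2,\lambda_3>0$, the energy of a network $f=(f_1,f_2,f_3)$ is
\[
\E(f)=\sum_{i=1}^3\int_I\Big(\frac12|\kk_i|^2+\lambda_i\Big)ds .
\]
The normal velocity and the force along the $i$-th curve are
\[
V_i=-\ns^2\kk_i-\tfrac12|\kk_i|^2\kk_i+\lambda_i\kk_i,\qquad
F_i=\ns\kk_i+\big(\tfrac12|\kk_i|^2-\lambda_i\big)\tau_i .
\]
The flow considered in \cite{DLP} is
\begin{equation}\label{flow}
(\pt f_i)^\perp=V_i,\qquad i=1,2,3,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
f_i(t,0)=p(t),\qquad f_i(t,1)=P_i,\qquad \kk_i=0\ \text{ on }\partial I,\qquad \sum_{i=1}^3F_i(t,0)=0 .
\end{equation}
We parametrise all curves with constant speed, equal to their length $L_i$, and we allow $L_i=0$. When $L_j=0$, the force balance in \eqref{bc} is replaced by
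\begin{equation}\label{bcc}
\Big|\sum_{i\ne j}F_i(t,0)\Big|\le\lambda_j .
\end{equation}
Thus the junction may rest at $P_j$ only while the pull of the other two curves does not exceed $\lambda_j$. The quantity
\[
\Theta(f)=\max_{i<j}\,L_iL_j\,|\tau_i(0)\wedge\tau_j(0)|
\]
is positive exactly when two non-collapsed curves are not collinear at the junction.

Strong solutions, generalised solutions and critical networks are defined in Section~\ref{sec:setup}. Our first result holds for all weights and needs no lower bound on the shortest length.

\begin{teo}\label{thmA}
Let $f_0$ be a network of three regular $H^4$-curves which satisfies \eqref{bc} and $\Theta(f_0)>0$. Then there exist $T\in(0,\infty]$ and a strong solution $f$ on $[0,T)$, with $f(0)=f_0$, $\Theta(f(t))>0$ and non-increasing energy, such that the following holds.

\noindent\textbf{\emph{(i) Uniqueness and regularity:}} any strong solution starting from $f_0$ agrees with $f$ on their common interval of existence. Moreover, $f$ is smooth near every $t\in(0,T)$ at which no curve is collapsed.

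\noindent\textbf{\emph{(ii) Long-time existence and convergence:}} either $\liminf_{t\uparrow T}\Theta(f(t))=0$, or $T=\infty$ and $f(t)$ converges in $C^3(\bar I)$ to a critical network as $t\to\infty$.
\end{teo}

The hypotheses of \cite{DLP} imply $\inf_t\Theta>0$, so sub-convergence in that paper improves to convergence. Our main result makes no assumption on the evolution at all. It requires only that the weights be \emph{non-resonant}, that is,
\begin{equation}\label{NR}
\mu:=\min|\lambda_1\pm\lambda_2\pm\lambda_3|>0 .
\end{equation}
This covers the standard case of equal weights.

\begin{teo}\label{thmB}
Assume \eqref{NR}, and let $f_0$ be any network of class $H^2$. Then there is a generalised solution $f$ on $[0,\infty)$ starting from $f_0$ with the following properties.

\noindent\textbf{\emph{(i) Partial regularity:}} its set $\Sigma$ of singular times is compact and $\mathcal H^{4/7}(\Sigma)=0$. The solution is smooth near every $t\in(0,\infty)\setminus\Sigma$ at which no curve is collapsed.

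\noindent\textbf{\emph{(ii) Convergence:}} $f(t)$ converges in $C^3(\bar I)$ to a critical network as $t\to\infty$.

\noindent\textbf{\emph{(iii) Consistency:}} if $f_0$ is as in Theorem~\ref{thmA}, then $\Sigma\cap[0,T)=\emptyset$ and $f$ is the solution of that theorem on $[0,T)$.
\end{teo}

Both extensions of the notion of solution are necessary, because each of the two hypotheses of \cite{DLP} can fail on its own in finite time.

\begin{teo}\label{thmC}
Let $\lambda_1=\lambda_2=\lambda_3=1$, and let $f$ and $T$ be as in Theorem~\ref{thmA}.

\noindent\textbf{\emph{(i) Collinear singularity:}} there are points $P_i$ and a smooth initial network for which $T<\infty$, all lengths are at least $1$ on $[0,T)$, and
\[
\liminf_{t\uparrow T}\Theta(f(t))=0,\qquad \limsup_{t\uparrow T}|\ns\kk_1(t,0)|=\infty .
\]
\noindent\textbf{\emph{(ii) Collapse:}} let the angle of the triangle $P_1P_2P_3$ at $P_3$ lie in $(2\pi/3,\pi)$. If $\E(f_0)$ is close enough to $|P_1-P_3|+|P_2-P_3|$, then $T=\infty$, $\inf_t\Theta>0$, and $f_3(t)$ is collapsed for all large $t$. Such initial networks exist.
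\end{teo}

In both examples the flow is smooth for small $t>0$. After a shift in time, the initial data therefore satisfy the compatibility conditions of every order required in \cite{DLP}.

Some questions remain open. In Theorem~\ref{thmB} we do not prove uniqueness beyond the time $T$, nor that $\Sigma$ is finite, and we do not claim that $4/7$ is optimal. For resonant weights we obtain only Theorem~\ref{thmA}; Remark~\ref{rem:res} explains the obstruction.

The proofs rest on a differential inequality for the dissipation $\sum_i\int|V_i|^2ds$. This quantity is also the basis of the argument in \cite{BP}. Here its estimate has to be independent of the lengths and, under \eqref{NR}, of the angles. The key observation is that the force balance, tested with the velocity of the junction, controls that velocity even when the tangents are almost collinear. We apply the estimate to a regularised flow which cannot degenerate: the junction is given a small friction, and the points $P_i$ are lifted slightly into an additional dimension.

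The structure of the set of singular times then follows as in the work of Leray and Scheffer on the Navier--Stokes equations \cite{Leray,Scheffer}. For convergence we follow Simon's use of the \L ojasiewicz inequality \cite{Simon}, which was applied to elastic curves in \cite{DPS,MP}. We derive the inequality by a shooting argument that remains valid at collapsed networks. The examples use the boundary layer description of the elastic energy from \cite{Miura}, and identify the limit by its energy level as in \cite{KM}.

Section~\ref{sec:setup} contains the definitions and Section~\ref{sec:prel} the basic estimates. The boundary terms and the tangential velocity are treated in Sections~\ref{sec:bdry} and~\ref{sec:tang}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:long}, and Theorem~\ref{thmC} in Section~\ref{sec:ex}. Three technical proofs are postponed to the Appendix.

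\section{Set up and notation}\label{sec:setup}

\subsection{Networks and natural boundary conditions}

A prime denotes $\partial_x$, and the index of a curve is dropped when no confusion can arise. A \emph{network} is a triple of maps $f_i\in H^2(I;\R^n)$ with $f_i(0)=p$, $f_i(1)=P_i$ and $|f_i'|\equiv L_i\ge0$. If $L_j=0$, the curve $f_j$ is \emph{collapsed} and has zero energy. Since $L_i+L_j\ge|P_i-P_j|$, at most one curve is collapsed.

Along a regular $H^4$-curve we have
\begin{equation}\label{force}
F=\ps\kk+\sigma\tau\quad\text{with}\quad\sigma:=\tfrac32|\kk|^2-\lambda,\qquad\qquad \ps F=-V .
\end{equation}
If $\kk=0$ on $\partial I$, the first variation of its energy in a direction $\phi$ with $\phi(1)=0$ is
\begin{equation}\label{firstvar}
\la F(0),\phi(0)\ra-\int_I\la V,\phi\ra\,ds,
\end{equation}
see \cite[Section 2.1]{DLP}. Moving the junction from $P_j$ to $P_j+\xi$ opens a collapsed curve into a segment, at the cost $\lambda_j|\xi|$. Condition \eqref{bcc} says that the boundary terms cannot outweigh this cost. It is therefore the natural boundary condition at a collapsed curve.

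\begin{defi}
A network is \emph{admissible} if its non-collapsed curves are of class $H^4$ with $\kk=0$ on $\partial I$, and if it satisfies $\sum_iF_i(0)=0$ when no curve is collapsed, and \eqref{bcc} when $f_j$ is collapsed. We set $V_j=0$ on a collapsed curve and
\[
\D(f)=\sum_{i=1}^3\int_I|V_i|^2ds .
\]
An admissible network is \emph{critical} if $\D(f)=0$.
\end{defi}

We identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$ and denote by $\Pi$ the orthogonal projection onto it. To a collapsed curve $f_j$ of an admissible network we assign a constant unit vector $\tau_j\in\R^{n+1}$ with $\lambda_j\Pi\tau_j=\sum_{i\neq j}F_i(0)$. This is possible by \eqref{bcc}. We also put $\kk_j=0$ and $F_j=-\lambda_j\tau_j$. Virtual tangents of collapsed curves appear, for a static problem, in \cite{DPP}. With this convention every admissible network satisfies $\Pi\sum_iF_i(0)=0$, and each of its curves satisfies
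\begin{equation}\label{ode}
f'=L\tau,\quad \tau'=L\kk,\quad \kk'=L(F-\sigma\tau),\quad F'=-LV,\quad \la F,\tau\ra=\tfrac12|\kk|^2-\lambda .
\end{equation}

\subsection{The flow}

Let $A(\xi)=|\xi|\,\mathrm{Id}-\xi\otimes\xi/|\xi|$ and $A(0)=0$. This matrix field is globally Lipschitz, and $A(f')\phi=L\phi^\perp$.

\begin{defi}
A \emph{strong solution} on an interval $J$ is a map $f\in H^1_{\rm loc}(J;H^1(I;\R^n)^3)$ such that $f(t)$ is an admissible network for every $t\in J$, the functions $\E(f(t))$ and $\D(f(t))$ are locally bounded, and
\begin{equation}\label{strong}
A(f_i')\,\pt f_i=L_iV_i\qquad\text{for almost every }t\in J,\quad i=1,2,3 .
\end{equation}
\end{defi}

On a non-collapsed curve, \eqref{strong} is the same as \eqref{flow}.

\begin{defi}
A \emph{generalised solution} starting from a network $f_0$ consists of a closed Lebesgue null set $\Sigma\subset[0,\infty)$ and networks $f(t)$, $t\in\{0\}\cup([0,\infty)\setminus\Sigma)$, with $f(0)=f_0$. We require that $f$ be a strong solution on each component of $[0,\infty)\setminus\Sigma$, and that for all $t_1<t_2$ in its domain
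\begin{gather}
\E(f(t_2))+\int_{t_1}^{t_2}\D(f(t))\,dt\le\E(f(t_1)),\label{EI}\\
\Big[\int_{f_i(t)}\omega-\int_{f_j(t)}\omega\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\Big(\int_I d\omega(V_i,\tau_i)\,ds-\int_I d\omega(V_j,\tau_j)\,ds\Big)dt\label{transport}
\end{gather}
for all $i,j$ and all smooth $1$-forms $\omega$ on $\R^n$.
\end{defi}

Identity \eqref{transport} is the weak form of \eqref{flow} across $\Sigma$. It says that the path from $P_j$ to $P_i$ through the network moves continuously as a current, and sweeps out no area during singular times. It does not exclude that the junction slides instantly along an arc on which curves overlap.

\subsection{Short time existence and regularisation}

The following results on smooth solutions are needed only to prove smoothness.

\begin{teo}\label{known}
\emph{(a) \cite[Geometric existence Theorem]{DLP2}} Let $f_0$ consist of regular $C^{4,\alpha}$-curves satisfying \eqref{bc} and $\Theta(f_0)>0$. Suppose that $V_i(1)=0$, and that the vectors $V_i(0)$ are the normal components of one common vector. Then, up to reparametrisation, $f_0$ is the initial value of a solution of \eqref{flow}, \eqref{bc} on a short time interval. This solution is of class $C^{\frac{4+\alpha}4,4+\alpha}$ and smooth for $t>0$.

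\emph{(b) \cite[Theorem 1.1 and Section 6]{DLP}} A smooth solution of \eqref{flow}, \eqref{bc} on a bounded interval $[0,T)$, along which all lengths and $\Theta$ are bounded away from zero, extends smoothly beyond $T$.
\end{teo}

For $\eps,\delta\in(0,1]$ the \emph{regularised flow} is \eqref{flow} for curves in $\R^{n+1}$, with the boundary conditions
\begin{equation}\label{reg}
f_i(t,0)=p(t)\in\R^n,\quad f_i(t,1)=P_i+\delta e_{n+1},\quad \kk_i=0\text{ on }\partial I,\quad \eps\dot p=-\Pi\sum_{i=1}^3F_i(t,0).
\end{equation}
Along this flow $L_i\ge\delta$ holds automatically. The next lemma is proved in Appendix~\ref{app:ste}.

\begin{lemma}\label{lem:ste}
Three regular $H^4$-curves satisfying the first three conditions in \eqref{reg} are the initial value of a regularised flow on a short time interval. With constant speed, this flow is continuous with values in $H^4$ and smooth for $t>0$.
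\end{lemma}

\section{Preliminaries}\label{sec:prel}

Throughout, $E_0$ is an upper bound for the energy, so that $L\le C$ and $\|\kk\|\le C$. Here $\|\cdot\|$ is the norm of $L^2(ds)$, while Sobolev norms on $I$ refer to the variable $x$. Unless stated otherwise, the constants $C,c>0$ depend only on $n$, the $\lambda_i$, the $P_i$ and $E_0$. They do \emph{not} depend on $\eps$, $\delta$ or a lower bound for the lengths.

By a \emph{smooth flow} we mean a smooth constant speed solution either of the regularised flow, or of \eqref{flow}, \eqref{bc}. In the second case we put $\eps=\delta=0$. We write
\[
\pt f=V+\varphi\tau,\qquad W=\ns V,\qquad a=\la\kk,V\ra,\qquad \po=\pt-\varphi\,\ps .
\]
At $x=1$ we have $V=0$ and $\varphi=0$. At $x=0$ we have $\dot p=V_i+\varphi_i\tau_i$ for each $i$. We set
\[
D=\sum_i\|V_i\|^2+\eps|\dot p|^2,\qquad G=D+\sum_i\big(\|W_i\|^2+\|\ns W_i\|^2\big).
\]

\begin{lemma}[\textbf{Evolution of geometric quantities}]\label{lem:evol}
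Along a smooth flow, for any scalar function $\psi$,
\begin{gather}
\po\ps=\ps\po+a\,\ps,\qquad \po\tau=W,\qquad \po\kk=\ps W+a\kk,\label{comm}\\
\frac d{dt}\int_I\psi\,ds=\int_I(\po\psi-a\psi)\,ds-\varphi\psi\big|_{x=0},\label{intder}\\
\frac d{dt}\E(f)=-D,\qquad\qquad \|\pt f\|_{H^1(I)}\le C\big(|\dot p|+G^{1/2}\big).\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Formulas \eqref{comm} and \eqref{intder} restate \cite[Lemma 3.1]{DLP}, where $\pt(ds)=(\ps\varphi-a)ds$ is also shown. The energy identity follows from \eqref{firstvar} and the boundary conditions. Since the speed is constant in $x$,
\begin{equation}\label{phi}
\ps\varphi=a+\dot L/L,\qquad \dot L=-\varphi(0)-\int_Ia\,ds .
\end{equation}
Hence $|\dot L|+\|\varphi\|_\infty\le C(|\dot p|+\|V\|)$. Now use $\pt f'=\dot L\tau+L(W+\varphi\kk)$ and $\pt f(1)=0$.
\end{proof}

\subsection{Interpolation inequalities}

We express normal fields in a parallel orthonormal frame along the curve. Then $\ns$ becomes the ordinary derivative of vector valued functions on $(0,L)$.

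\begin{lemma}\label{lem:static}
Consider a regular $H^4$-curve with $\kk=0$ on $\partial I$, energy at most $E_0$, and $\|V\|\le m$ for some $m\ge1$. Then $K:=\|\ns\kk\|_\infty$ satisfies
\begin{equation}\label{static}
\|\kk\|_\infty\le\min\{Cm^{1/4},LK\},\qquad K\le C\min\big\{m^{3/4},\ L^{1/2}m,\ L(\|V\|_\infty+m^{3/4})\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Because $\kk$ vanishes at the ends, $\|\ns\kk\|^2\le\|\kk\|\|\ns^2\kk\|$ and $\|\kk\|_\infty^2\le2\|\kk\|\|\ns\kk\|\le C\|\ns^2\kk\|^{1/2}$. The definition of $V$ gives
\[
\|\ns^2\kk\|\le\|V\|+C\|\kk\|_\infty^2+C\le m+C\|\ns^2\kk\|^{1/2}+C .
\]
Thus $\|\ns^2\kk\|\le Cm$, $\|\ns\kk\|\le Cm^{1/2}$ and $\|\kk\|_\infty\le Cm^{1/4}$. By Rolle's theorem each component of $\ns\kk$ has a zero. Hence
\[
K^2\le2\|\ns\kk\|\|\ns^2\kk\|,\qquad K\le L^{1/2}\|\ns^2\kk\|,\qquad K\le CL\|\ns^2\kk\|_\infty .
\]
Finally, $\|\ns^2\kk\|_\infty\le\|V\|_\infty+Cm^{3/4}$ and $\|\kk\|_\infty\le LK$.
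\end{proof}

By \eqref{ode} and \eqref{static}, bounds on the energy and on $\|V\|$ give
\begin{equation}\label{H4}
\|f\|_{H^4(I)}\le C(m),\qquad |\ps\kk|\le C(m)L^{1/2},\qquad|\kk|\le C(m)L^{3/2}.
\end{equation}
In particular, strong solutions are continuous with values in $C^3(\bar I)$.

For a smooth flow we abbreviate
\[
u=D^{1/2},\qquad m=(1+D)^{1/2},\qquad \Lambda=(G/D)^{1/4}\ge1,\qquad v=\max_i|V_i(0)|\le|\dot p|,
\]
with $\Lambda=1$ if $D=0$. Thus $G=u^2\Lambda^4$, $\|V\|\le u\le m$, and $\|W\|,\|\ns W\|\le u\Lambda^2$.

\begin{lemma}\label{lem:vel}
On each curve of a smooth flow,
\begin{gather}
\|V\|_\infty\le Cu\min\{\Lambda,\ L^{-1/2}+\Lambda^{1/2}\},\qquad \|W\|\le Cu(L^{-1}+\Lambda),\label{vel1}\\
\|V\|_\infty\le C(v+u\Lambda^{1/2}),\qquad \|W\|_\infty\le C(v/L+u\Lambda^{3/2}).\label{vel2}
\end{gather}
\end{lemma}

\begin{proof}
Since $V(1)=0$, we have $\|V\|_\infty^2\le2\|V\|\|W\|\le2u^2\Lambda^2$. For $0<r\le L$, the Sobolev inequalities on intervals of length $r$ give
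\[
r^{1/2}\|V\|_\infty+r\|W\|+r^{3/2}\|W\|_\infty\le C\big(\|V\|+r^2\|\ns W\|\big).
\]
For $r=\min\{L,1/\Lambda\}$ the right-hand side is at most $Cu$. This proves \eqref{vel1}, and also \eqref{vel2} when $L\Lambda\ge1$. Let $L\Lambda<1$. The mean value of $W$ is $-V(0)/L$, so
\[
\|W\|_\infty\le v/L+L^{1/2}\|\ns W\|\le v/L+u\Lambda^{3/2}.
\]
Then $\|V\|_\infty\le L\|W\|_\infty\le v+u\Lambda^{1/2}$.
\end{proof}

\subsection{Compactness, uniqueness and a gradient inequality}

\begin{lemma}\label{lem:comp}
Let $f^k$ be admissible networks, and put $D_k=\D(f^k)$. Alternatively, let $f^k$ be time slices of regularised flows with $\eps_k,\delta_k\to0$ and $\sup|\la f^k_i,e_{n+1}\ra|\to0$, and let $D_k$ be the value of $D$. Assume that $\E(f^k)$ and $D_k$ are bounded. Then a subsequence converges in $C^3(\bar I)$ to an admissible network $f$. Along it,
\[
\E(f^k)\to\E(f),\qquad \D(f)\le\liminf D_k,\qquad L_i^kV_i^k\rightharpoonup L_iV_i\ \text{ in }L^2(I).
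\]
\end{lemma}

\begin{proof}
By \eqref{H4} a subsequence converges weakly in $H^4$ and strongly in $C^3$ to a network in $\R^n$. On a curve with positive limit length, $\kk^k$ and $F^k$ converge uniformly and $V^k$ converges weakly. If $L_j^k\to0$, then \eqref{H4} shows that the energy of $f_j^k$ tends to zero and that $|F_j^k(0)|\to\lambda_j$. In that case also $L_j^kV_j^k\to0$ in $L^2(I)$. Finally, $\Pi\sum_iF_i^k(0)$ either vanishes or has norm $\eps_k|\dot p^k|\le(\eps_kD_k)^{1/2}\to0$. This gives the force balance or \eqref{bcc} in the limit.
\end{proof}

The next two lemmas are proved in Appendices~\ref{app:uniq} and~\ref{app:loj}. Both allow collapsed curves.

\begin{lemma}[\textbf{Uniqueness}]\label{lem:uniq}
Let $f,\tilde f$ be strong solutions on $[t_0,t_1]$ with $f(t_0)=\tilde f(t_0)$. If $\Theta(f(t))>0$ for all $t\in[t_0,t_1)$, then $f=\tilde f$.
\end{lemma}

\begin{lemma}[\textbf{Gradient inequality}]\label{lem:loj}
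For every $E_*\ge0$ there are $\gamma\in(1,2)$ and $\rho,C>0$ such that every admissible network with $|\E(f)-E_*|\le\rho$ satisfies $|\E(f)-E_*|\le C\,\D(f)^{\gamma/2}$.
\end{lemma}

\section{Treatment of the boundary terms}\label{sec:bdry}

\begin{lemma}\label{lem:id}
Along a smooth flow,
\begin{align*}
\frac12\frac{dD}{dt}&=\sum_i\int_I\Big(-|\ns W_i+a_i\kk_i|^2-\la\kk_i,W_i\ra^2+\sigma_i|W_i|^2+2a_i\la W_i,\ns\kk_i\ra+\frac12a_i|V_i|^2\Big)ds\\
&\quad+\sum_i\varphi_i\Big(2\la W_i,\ns\kk_i\ra+\frac12|V_i|^2\Big)\Big|_{x=0}.
\end{align*}
\end{lemma}

\begin{proof}
Consider one curve. From $V=-\ps F$ and \eqref{comm} we get $\po V=-\ps\po F+aV$. We use \eqref{intder}, integrate by parts, and recall that $\ps V=W-a\tau$. This gives
\[
\frac12\frac d{dt}\|V\|^2=\int_I\Big(\la W-a\tau,\po F\ra+\frac12a|V|^2\Big)ds+\Big(\la V,\po F\ra-\frac12\varphi|V|^2\Big)\Big|_{x=0}.
\]
Differentiating $\la F,\tau\ra=\frac12|\kk|^2-\lambda$ and $F=\ps\kk+\sigma\tau$, we find
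\begin{align}
\la\tau,\po F\ra&=\la\kk,\ns W\ra+a|\kk|^2-\la W,\ns\kk\ra,\label{tF}\\
\la W,\po F\ra&=\la W,\ps\po\kk\ra+a\la W,\ns\kk\ra+\sigma|W|^2.\notag
\end{align}
On $\partial I$ we have $\kk=0$ for all times, so $\po\kk=-\varphi\ns\kk$ there. Therefore
\[
\int_I\la W,\ps\po\kk\ra\,ds=\varphi\la W,\ns\kk\ra\big|_{x=0}-\int_I\big(|\ns W|^2+\la\kk,W\ra^2+a\la\kk,\ns W\ra\big)ds .
\]
These formulas yield the integral in the statement.

At $x=0$ we have $V=\dot p-\varphi\tau$ and $\po F=\pt F+\varphi V$. By \eqref{tF},
\[
\la V,\po F\ra=\la\dot p,\pt F\ra+\varphi|V|^2+\varphi\la W,\ns\kk\ra .
\]
It remains to sum over the curves. Since $\dot p\in\R^n$, the last boundary condition gives $\sum_i\la\dot p,\pt F_i(0)\ra=-\frac\eps2\frac d{dt}|\dot p|^2$.
\end{proof}

\begin{lemma}\label{lem:est}
Along a smooth flow,
\begin{equation}\label{mainest}
\frac{dD}{dt}+cG\le Cm^2u^2+C|\dot p|\big(v^2+u^2\Lambda+m^{3/4}u\Lambda^{3/2}\big).
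\end{equation}
\end{lemma}

\begin{proof}
In the integral of Lemma~\ref{lem:id} we use
\[
-|\ns W+a\kk|^2+\sigma|W|^2\le-\tfrac12|\ns W|^2-\lambda|W|^2+|\kk|^4|V|^2+\tfrac32|\kk|^2|W|^2 .
\]
The term $-\lambda|W|^2$ is the one that controls the rotation of a short curve. By \eqref{static} and \eqref{vel1},
\[
\|\kk\|_\infty\|W\|\le Cu(K+m^{1/4}\Lambda)\le Cu(m^{3/4}+m^{1/4}\Lambda).
\]
The remaining integrals are thus bounded by a constant times
\[
\|\kk\|_\infty^4u^2+\|\kk\|^2_\infty\|W\|^2+Ku\|\kk\|_\infty\|W\|+\|\kk\|\,u\,\|V\|_\infty^2\le Cu^2(m^2+m\Lambda^2).
\]
By Young's inequality this is at most $\eta G+C_\eta m^2u^2$ for every $\eta>0$.

In the boundary terms we have $|\varphi_i(0)|\le|\dot p|$. By \eqref{static} and \eqref{vel2}, $K/L\le C(v+u\Lambda^{1/2}+m^{3/4})$. Using \eqref{vel2} once more, together with $v\le Cu\Lambda$, we obtain
\[
K|W(0)|\le C\frac KL\,v+CKu\Lambda^{3/2}\le C\big(v^2+u^2\Lambda+m^{3/4}u\Lambda^{3/2}\big).\qedhere
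\]
\end{proof}

\section{Treatment of the tangential component}\label{sec:tang}

To close the estimate \eqref{mainest} we need a bound for $|\dot p|$. The normal velocities determine $\dot p$ only when the junction is not collinear. Part (b) of the next lemma avoids this restriction.

\begin{lemma}\label{lem:speed}
Consider a smooth flow at a fixed time.

\emph{(a)} If $\Theta(f)\ge\vartheta$ or $\eps\ge\vartheta$ for some $\vartheta>0$, then $|\dot p|\le C_\vartheta\,u\Lambda^{1/2}$.

\emph{(b)} If \eqref{NR} holds, then $|\dot p|\le Cu\,(m+m^{3/4}\Lambda^{1/2}+\Lambda)$.
\end{lemma}

\begin{proof}
(a) If $\eps\ge\vartheta$, use $\eps|\dot p|^2\le u^2$. If $\Theta\ge\vartheta$, there are two curves $f_i,f_j$ for which $L_i$, $L_j$ and $|\tau_i(0)\wedge\tau_j(0)|$ are at least $c_\vartheta$. Then $|\dot p|\le C_\vartheta(|V_i(0)|+|V_j(0)|)$, and \eqref{vel1} applies.

(b) We evaluate all quantities at $x=0$. Taking the scalar product of the last boundary condition with $\dot p=V_i+\varphi_i\tau_i$, we get
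\[
\eps|\dot p|^2=\sum_i\lambda_i\varphi_i-\sum_i\la\ns\kk_i,V_i\ra .
\]
Each $\varphi_i$ differs from one of the numbers $\pm|\dot p|$ by at most $|V_i|$. By the definition of $\mu$,
\begin{equation}\label{key}
\mu|\dot p|\le\eps|\dot p|^2+\sum_i(K_i+\lambda_i)|V_i| .
\end{equation}
Now $\eps|\dot p|^2\le um$ and $|V_i|\le Cu\Lambda$. By \eqref{vel1} and \eqref{static},
\[
K_i|V_i|\le CuK_i\big(L_i^{-1/2}+\Lambda^{1/2}\big)\le Cu\big(m+m^{3/4}\Lambda^{1/2}\big).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ode}
In case \emph{(a)} of Lemma~\ref{lem:speed},
\begin{equation}\label{odea}
\frac{dD}{dt}+cG\le C_\vartheta(1+D)D,\qquad \|\pt f\|_{H^1(I)}^2\le C_\vartheta G .
\end{equation}
In case \emph{(b)},
\begin{equation}\label{odeb}
\frac{dD}{dt}+cG\le C(1+D)^{7/3}D,\qquad \|\pt f\|_{H^1(I)}^2\le C(1+D)G .
\end{equation}
\end{prop}

\begin{proof}
In case (a) we have $v\le|\dot p|\le C_\vartheta u\Lambda^{1/2}$. The last term of \eqref{mainest} is then at most
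\[
C_\vartheta u^2m\Lambda^2\le\eta G+C_{\vartheta,\eta}\,m^2u^2 .
\]
In case (b) we use $v\le Cu\Lambda$, and the same term is at most
\[
Cu^2\big(m^2\Lambda^2+m^{7/4}\Lambda^{5/2}+m\Lambda^3\big)\le\eta G+C_\eta m^{14/3}u^2 .
\]
In both cases we take $\eta$ small. The bounds for $\pt f$ follow from \eqref{energy} and $u\Lambda\le G^{1/2}$.
\end{proof}

Suppose that case (a) holds on an interval $J=[t_0,t_1)$. Then $\frac d{dt}\log(1+D)\le C_\vartheta D$, while $\int_JD\,dt\le E_0$. Hence
\begin{equation}\label{globala}
\sup_JD+\int_J\big(G+\|\pt f\|^2_{H^1(I)}\big)dt\le C(\vartheta,D(t_0)),
\end{equation}
independently of the length of $J$.

\begin{rem}\label{rem:res}
No estimate for $\dot p$ is possible for resonant weights without an assumption on the angles. Let $\lambda_3=\lambda_1+\lambda_2$, and let $P_3,P_1,P_2$ lie on a line in this order. Join them by segments to a point $p(t)$ which moves arbitrarily between $P_3$ and $P_1$. This solves \eqref{flow}, \eqref{bc} with $D\equiv0$. Such solutions are not determined by their initial data and need not converge.
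\end{rem}

\section{Long-time existence result}\label{sec:long}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Let $f_0$ be the initial network and $E_0=\E(f_0)+1$.

\step{First}{The approximating flows}

Choose networks $g^k$ of regular $H^4$-curves with $\kk=0$ on $\partial I$, converging to $f_0$ in $C^1$ and in energy. If $f_0$ is as in Theorem~\ref{thmA}, take $g^k=f_0$. In general, first add $(1-x)\xi$ to all three curves, with $\xi\neq0$ small; this turns a collapsed curve into a segment. Then approximate the second derivatives in $L^2$ by functions in $C_c^\infty(I)$, keeping the end-points, and reparametrise.

Fix a large $k$ and let $\eps=1/k$. Let $\chi$ be smooth, equal to $0$ near $x=0$ and to $1$ near $x=1$. We start the regularised flow from the curves $g_i^k+\delta\chi e_{n+1}$. For small $\delta$ their energy is at most $E_0$, and $D(0)$ is bounded independently of $\delta$.

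By Lemma~\ref{lem:ste} and Zorn's lemma there is a maximal solution, on an interval $[0,t_+)$, among those which are continuous in $H^4$ and smooth outside a closed countable set of times. Since $D$ and the energy are continuous, our differential inequalities can be integrated across that set. So \eqref{globala} holds with $\vartheta=\eps$.

Suppose that $t_+<\infty$. As $L_i\ge\delta$, \eqref{H4} gives $\|V\|_{H^2(I)}\le CG^{1/2}$, with constants that now depend on $k$ and $\delta$. Then \eqref{phi} and the identity
\begin{equation}\label{ell}
\ps^4f=-V-\ps(\sigma\tau)
\end{equation}
yield $\|\pt f\|_{H^2(I)}+\|f\|_{H^6(I)}\le C(1+G^{1/2})$. Hence $f\in L^2(0,t_+;H^6)\cap H^1(0,t_+;H^2)$. This space embeds into $C([0,t_+];H^4)$ by \cite[Chapter 1, Theorem 3.1]{LM}. Lemma~\ref{lem:ste} now extends the flow beyond $t_+$, a contradiction. Thus the flow is global.

Next we show that it stays close to $\R^n$. Here the constants depend on $k$ but not on $\delta$. By \eqref{globala} and \eqref{H4}, $F$, $\sigma$ and $\int_I|a|\,ds$ are bounded. On each curve the height $\zeta=\la f,e_{n+1}\ra$ satisfies $\zeta(0)=0$, $\zeta(1)=\delta$, $|\ps\zeta|\le1$, and $\ps^2\zeta=0$ on $\partial I$. By \eqref{intder} and \eqref{force},
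\[
\frac12\frac d{dt}\|\zeta\|^2=-\delta\la F(1),e_{n+1}\ra-\|\ps^2\zeta\|^2+\int_I\Big(\sigma(\ps\zeta)^2-\frac12a\zeta^2\Big)ds .
\]
We have $\|\zeta\|_\infty^2\le2\|\zeta\|\|\ps\zeta\|$ and $\|\ps\zeta\|^2\le\delta+\|\zeta\|\|\ps^2\zeta\|$. It follows that $\frac d{dt}\|\zeta\|^2\le C(\|\zeta\|^2+\delta)$. So $\zeta\to0$ uniformly on bounded time intervals as $\delta\to0$.

Choose $\delta=\delta_k\le1/k$ so small that $|\zeta|\le1/k$ for $t\le k$, and that the lifted initial curves differ from $g^k$ by at most $1/k$ in $H^4$ and in energy. We call the resulting flow $f^k$, and write $D_k,G_k$ for its quantities $D,G$. If $f_0$ is as in Theorem~\ref{thmA}, the lifted curves satisfy $\sum_iF_i(0)=0$. In that case $D_k(0)$ is bounded.

\step{Second}{Passage to the limit}

Let $J$ be a compact interval such that $\sup_JD_k$ and $\int_J\|\pt f^k\|_{H^1(I)}^2dt$ are bounded for large $k$. By \eqref{H4}, $f^k$ is bounded in $C^{1/2}(J;H^1)\cap L^\infty(J;H^4)$. It is therefore equicontinuous with values in $C^3(\bar I)$. A subsequence converges in $C(J;C^3)$, and weakly in $H^1(J;H^1)$, to a map $f$.

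Lemma~\ref{lem:comp} applies at every $t\in J$. The matrices $A((f_i^k)')$ converge uniformly, so \eqref{strong} passes to the limit. Hence $f$ is a strong solution on $J$. Moreover $\E(f^k(t))\to\E(f(t))$ for all $t\in J$. By \eqref{energy} and Fatou's lemma, $f$ satisfies \eqref{EI}.

\step{Third}{Existence as long as $\Theta$ is bounded from below}

Let $f_0$ be as in Theorem~\ref{thmA}. For integers $\ell>1/\Theta(f_0)$, let $t_k^\ell\in(0,\infty]$ be the first time at which $\Theta(f^k)=1/\ell$. This is well defined for large $k$. By \eqref{globala}, the bounds required in the Second Step hold on $[0,t_k^\ell)$, with constants depending only on $\ell$. In particular, the functions $\Theta(f^k)$ are equicontinuous there. So there is $\eta_\ell>0$ such that $t_k^\ell\ge\eta_\ell$ and $t_k^{\ell+1}\ge t_k^\ell+\eta_\ell$ for large $k$.

Pass to a subsequence such that $t_k^\ell\to t^\ell$ for every $\ell$, and put $T=\sup_\ell t^\ell$. The Second Step gives a strong solution on $[0,T)$ which starts from $f_0$ and has $\Theta>0$. If all $t^\ell$ are finite, then $t^\ell<T$ and $\Theta(f(t^\ell))=1/\ell$. In this case $\liminf_{t\uparrow T}\Theta=0$.

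Otherwise $T=\infty$, and \eqref{odea} and \eqref{globala} give the following property.
\begin{itemize}
\item[\textbf{(H)}] There are $T_0$ and $C$ such that, for every $T_1>T_0$ and all large $k$, on $[T_0,T_1]$
\[
D_k\le C,\qquad \frac{dD_k}{dt}+cG_k\le CD_k,\qquad \|\pt f^k\|_{H^1(I)}^2\le CG_k .
\]
\end{itemize}
The uniqueness statement of Theorem~\ref{thmA} is Lemma~\ref{lem:uniq}.

\step{Fourth}{Global existence for non-resonant weights}

Assume \eqref{NR}. If $f_0$ is as in Theorem~\ref{thmA}, we start from the subsequence of the Third Step; this will give Theorem~\ref{thmB}(iii).

By \eqref{odeb}, the functions $y_k=(1+D_k)^{-7/3}\in(0,1]$ satisfy $\frac d{dt}y_k\ge-C_1$. By Helly's theorem we may assume that $y_k\to y$ at every time. Then $D_k\to\bar D:=y^{-3/7}-1\in[0,\infty]$, and $\int_0^\infty\bar D\,dt\le E_0$ by Fatou's lemma.

Let $\Sigma$ be the set of times $t\geq0$ having no neighbourhood in $[0,\infty)$ on which $D_k$ is uniformly bounded for large $k$. This set is closed. If $y(t)>0$, then for large $k$
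\begin{equation}\label{forward}
y_k\ge y(t)/4\qquad\text{on }\big[t,\ t+y(t)/(2C_1)\big].
\end{equation}
Hence $y(t)\le2C_1(t_*-t)$ whenever $t<t_*\in\Sigma$. Integrating, we get
\[
\int_{t_*-r}^{t_*}(1+\bar D)\,dt\ge c\,r^{4/7}\qquad\text{for }t_*\in\Sigma,\ 0<r\le t_* .
\]
For $g\in L^1_{\rm loc}(\R)$ and $0<d<1$, the set of $t$ with $\limsup_{r\to0}r^{-d}\int_{t-r}^{t+r}|g|>0$ has zero $\mathcal H^d$-measure \cite[Section 2.4.3]{EG}. Therefore $\mathcal H^{4/7}(\Sigma)=0$.

Let $r_0=2^{-7/3}/(4C_1)$. Since $\bar D$ is integrable, for every large $t$ there is $t'\in[t-r_0,t)$ with $\bar D(t')\le1$. By \eqref{forward}, $D_k$ is bounded by a fixed constant on $[t',t'+2r_0]$ for large $k$. This interval is a neighbourhood of $t$. Thus $\Sigma$ is compact, and (H) follows from \eqref{odeb}.

On compact intervals disjoint from $\Sigma$, \eqref{odeb} provides the bounds required in the Second Step. A diagonal argument gives a strong solution $f$ on each component of $[0,\infty)\setminus\Sigma$. We set $f(0)=f_0$. The energies converge at $t=0$ and at every $t\notin\Sigma$, so \eqref{EI} follows from Fatou's lemma.

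To prove \eqref{transport}, pull $\omega$ back to $\R^{n+1}$ by $\Pi$. Then
\[
\frac d{dt}\int_{f^k_i}\omega=\int_Id\omega(V^k_i,\tau^k_i)\,ds-\omega(\dot p^k).
\]
The last term does not depend on $i$, so $f^k$ satisfies \eqref{transport}. The inner integrals on its right-hand side converge for every $t\notin\Sigma$, by Lemma~\ref{lem:comp}. They are bounded by $CD_k^{1/2}$, hence bounded in $L^2(0,\infty)$. Vitali's theorem now gives \eqref{transport} for $f$.

\step{Fifth}{Smoothness}

Let $f$ be a strong solution near $t_1$, and let all lengths and $\Theta$ be positive at $t_1$. They are then bounded from below on some interval $[t_1-\eta,t_1+\eta]$.

For almost every $t_0\in(t_1-\eta,t_1)$ we have $V_i=(\pt f_i)^\perp\in H^1(I)$. By \eqref{ell}, $f(t_0)\in H^5\subset C^{4,1/2}$. Taking traces shows that $V_i(1)=0$ and that $V_i(0)$ is the normal component of $\dot p$. So Theorem~\ref{known}(a) yields a solution which starts from $f(t_0)$ and is smooth for $t>t_0$. Along it $D$ is bounded near $t_0$. By \eqref{globala}, its constant speed parametrisation is a strong solution.

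By Lemma~\ref{lem:uniq} this solution coincides with $f$. By Theorem~\ref{known}(b) it stays smooth up to the time $t_1+\eta$. This completes the proof of Theorem~\ref{thmA}(i).

Under \eqref{NR}, an admissible network without collapsed curves has $\Theta>0$. Indeed, if the tangents at the junction were collinear, the component of the force balance in their direction would read $\lambda_1\pm\lambda_2\pm\lambda_3=0$. This completes the proof of Theorem~\ref{thmB}(i).

\step{Sixth}{Convergence}

It remains to show that (H) implies convergence. Let $E_*=\lim_{t\to\infty}\E(f(t))$ and $X(t)=\E(f(t))-E_*$. By \eqref{EI} and Lemma~\ref{lem:loj}, the non-increasing function $X$ satisfies
\[
\frac{dX}{dt}\le-\D(f)\le-cX^{2/\gamma}\qquad\text{for almost every large }t .
\]
Hence $X(t)\le Ct^{-\beta}$ with $\beta=\gamma/(2-\gamma)>1$.

Let $T_0+1\le t_1<T_1$. We multiply the differential inequality in (H) by $\min\{1,t-t_1+1\}$ and integrate over $[t_1-1,T_1]$. This gives
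\[
\int_{t_1}^{T_1}\|\pt f^k\|^2_{H^1(I)}dt\le C\int_{t_1-1}^{T_1}D_k\,dt=C\big(\E(f^k(t_1-1))-\E(f^k(T_1))\big).
\]
Letting $k\to\infty$ and then $T_1\to\infty$, we obtain $\int_{t_1}^\infty\|\pt f\|_{H^1(I)}^2dt\le CX(t_1-1)$. By the Cauchy--Schwarz inequality,
\[
\int_{t_1}^{2t_1}\|\pt f\|_{H^1(I)}dt\le Ct_1^{(1-\beta)/2}\qquad\text{for large }t_1 .
\]
Summing over dyadic intervals shows that $f(t)$ converges in $H^1(I)$. Since $f(t)$ is bounded in $H^4(I)$, it converges in $C^3(\bar I)$. By \eqref{EI}, $\D(f(t))\to0$ along a sequence of times. Lemma~\ref{lem:comp} then shows that the limit is critical.
\end{proof}

\section{Singularities in finite time}\label{sec:ex}

In this section $\lambda_i=1$. Let $\nu_1,\nu_2,\nu_3$ be vectors with $|\nu_i|\le1$ and $\sum_i\nu_i=0$. Since $\int_I\tau_i\,ds=P_i-p$, every network satisfies
\begin{equation}\label{calib}
\E(f)=\sum_i\la P_i,\nu_i\ra+\sum_iX_i,\qquad X_i:=\int_I\Big(\frac12|\kk_i|^2+1-\la\tau_i,\nu_i\ra\Big)ds\ge0 .
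\end{equation}

\begin{lemma}\label{lem:turn}
Let a regular curve satisfy $V=0$, and $\kk=0$ on $\partial I$. Then either it is a segment, or it is planar and its tangent sweeps out an arc of length greater than $\pi$.
\end{lemma}

\begin{proof}
The force $F$ is constant, and $|F|^2=1+|\ns\kk(0)|^2$. We use uniqueness for the system \eqref{ode}. If $\ns\kk(0)=0$, the curve is a segment. Otherwise $|F|>1$, and $\tau$ stays in the plane spanned by $\tau(0)$ and $F$. We have $\frac12|\kk|^2=1+\la F,\tau\ra$. So between $s=0$ and the next zero of $\kk$, the tangent runs monotonically through the whole arc $\{\la F,\tau\ra>-1\}$ of the unit circle. This arc is longer than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(i)]
By uniqueness it suffices to treat $n=2$. Let $\nu_{1}=(\frac12,\frac{\sqrt3}2)$, $\nu_{2}=(\frac12,-\frac{\sqrt3}2)$ and $\nu_3=(-1,0)$. If $\psi$ denotes the angle from $\nu_1$ to $\tau_1$, then
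\begin{equation}\label{MM}
X_1=\int_I\Big(\frac12(\ps\psi)^2+2\sin^2\frac\psi2\Big)ds\ \ge\ \int_I2\Big|\sin\frac\psi2\Big|\,|\ps\psi|\,ds .
\end{equation}
Consider the solution of $\ps\psi=-2\sin(\psi/2)$ on $[0,\infty)$ with $\psi(0)=-2\pi/3$. It gives equality in \eqref{MM}, with the value $4(1-\cos\frac\pi3)=2$. We approximate it in $H^1(0,\infty)$ by a smooth function $\psi$ which equals $-2\pi/3$ near $0$, vanishes for $s\ge s_0$, and has $X_1<2.3$.

Let $f_{0,1}$ be the curve of length $s_0+R$ which starts at the origin and has this angle function. Let $f_{0,2}$ be its mirror image in the horizontal axis, and let $f_{0,3}$ be the segment from $0$ to $R\nu_3$. The end-points are $P_i=R\nu_i+O(1)$ as $R\to\infty$. All three curves are straight near their ends, and the tangents at the junction are $\nu_2,\nu_1,\nu_3$. So \eqref{bc} holds and $\Theta(f_0)>0$. Along the flow, $\sum_iX_i<4.6$ by \eqref{calib}.

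Suppose that $L_j\le1$ at some time. Then for $i\ne j$
\[
X_i\ge|P_i-p|-\la P_i-p,\nu_i\ra=\big(\sqrt3-\tfrac32\big)R+O(1).
\]
We fix $R$ so large that this is impossible and that $P_1$ lies in the upper half-plane. Then all lengths exceed $1$ on $[0,T)$.

By uniqueness the flow keeps its mirror symmetry. So $f_3$ is a segment of the axis, $X_1=X_2<2.3$, and $\Theta$ is comparable to $|\la\tau_1(0),e_2\ra|$. Initially $\la\tau_1(0),e_2\ra<0$, hence this holds on all of $[0,T)$.

Assume that $T=\infty$. By \eqref{EI} and Lemma~\ref{lem:comp}, the flow converges along a sequence of times to a symmetric critical network. This network has $\la\tau_1(0),e_2\ra\le0$ and $X_1\le2.3$. Its first curve joins a point of the axis to $P_1$, so it cannot be a segment. By Lemma~\ref{lem:turn}, its angle $\psi$ covers an interval longer than $\pi$. Then \eqref{MM} gives
\[
X_1\ge\int_{-\pi/2}^{\pi/2}2\Big|\sin\frac\psi2\Big|\,d\psi=8-4\sqrt2>2.3,
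\]
a contradiction. Thus $T<\infty$.

By Theorem~\ref{thmA}, $\Theta\to0$, and hence $\la\tau_1(0),e_2\ra\to0$, along a sequence of times tending to $T$. The horizontal component of the force balance at $x=0$ reads
\[
2\la\ns\kk_1,e_1\ra=2\la\tau_1,e_1\ra\pm1 .
\]
Along the sequence, the right-hand side has modulus at least $1-o(1)$. The left-hand side has modulus $2|\ns\kk_1||\la\tau_1,e_2\ra|$. Therefore $|\ns\kk_1(t,0)|\to\infty$ along the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(ii)]
Let $\nu_i=(P_i-P_3)/|P_i-P_3|$ for $i=1,2$, and $\nu_3=-\nu_1-\nu_2$. By assumption, $\nu_1,\nu_2$ are linearly independent and $|\nu_3|<1$. The first sum in \eqref{calib} equals $S:=|P_1-P_3|+|P_2-P_3|$. Moreover,
\[
X_3\ge(1-|\nu_3|)L_3,\qquad X_i=\frac12\int_I\big(|\ps\tau_i|^2+|\tau_i-\nu_i|^2\big)ds\quad(i=1,2).
\]
Let $\E(f_0)\le S+\eta$ with $\eta$ small. Along the flow we then have $L_3\le C\eta$. For $i=1,2$ we have $L_i\ge c$ and $\|\tau_i-\nu_i\|_\infty\le C\eta^{1/2}$. So $\inf_t\Theta>0$. By Theorem~\ref{thmA}, $T=\infty$ and the flow converges in $C^3$.

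By Lemma~\ref{lem:turn} the first two curves of the limit are segments. Hence the limit satisfies $|F_1(0)+F_2(0)|\le|\nu_3|+C\eta^{1/2}<1$. It follows that $|F_1(t,0)+F_2(t,0)|<1$ for all large $t$. A non-collapsed third curve would have $|F_3(t,0)|\ge1$, which contradicts the force balance. So $f_3(t)$ is collapsed for all large $t$.

To construct initial data, join a point $p\neq P_3$ close to $P_3$ to the three end-points by segments, with directions $\tau_i$. Since $\tau_1,\tau_2$ are independent, there are vectors $b_1\perp\tau_1$ and $b_2\perp\tau_2$ with $b_1+b_2=\tau_1+\tau_2+\tau_3$. Let $\chi_0$ be a cut-off function equal to $1$ near $0$. For $i=1,2$, add $\frac16s^3\chi_0(s/r)\,b_i$ to the $i$-th segment. Then $F_i(0)=b_i-\tau_i$ for $i=1,2$, so \eqref{bc} holds. The change in energy tends to zero as $r\to0$.
\end{proof}

\appendix

\section{Proofs of technical lemmas}

\subsection{Proof of Lemma~\ref{lem:ste}}\label{app:ste}

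For any regular parametrisation, $V=-|f'|^{-4}(f'''')^\perp+b(f',f'',f''')$, where $b$ is normal and real analytic for $f'\neq0$. It suffices to solve
\[
\pt f_i=-|f_i'|^{-4}f_i''''+b_i,\qquad f_i''=0\ \text{ on }\partial I,
\]
together with \eqref{reg}, and then to reparametrise. In constant speed parametrisation the initial curves satisfy $f_i''=0$ on $\partial I$. Write $f_i=w_i+(1-x)p+x(P_i+\delta e_{n+1})$ and set
\[
Y_0=L^2(I;\R^{n+1})^3\times\R^n,\qquad Y_1=\{w\in H^4(I;\R^{n+1}):w=w''=0\text{ on }\partial I\}^3\times\R^n .
\]
The problem becomes $\frac d{dt}(w,p)=\Psi(w,p)$, where $\Psi$ is an analytic map from an open subset of $Y_1$ to $Y_0$.

At any point, the derivative of $\Psi$ is the sum of a compact operator $Y_1\to Y_0$ and the operator $(\hat w,\hat p)\mapsto((-|f_i'|^{-4}\hat w_i'''')_i,0)$. The latter is self-adjoint and non-positive for the weights $|f_i'|^4dx$. So the derivative of $\Psi$ generates an analytic semigroup on $Y_0$ with dense domain $Y_1$.

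Under these conditions, \cite[Theorem 8.1.1]{Lunardi} gives a solution in $C([0,t_1];Y_1)\cap C^1([0,t_1];Y_0)$ for some $t_1>0$. By \cite[Section 8.3]{Lunardi} it is smooth in $t>0$ with values in $Y_1$. Solving the equation for $f_i''''$ and differentiating repeatedly gives smoothness in $(t,x)$. \qed

\subsection{Proof of Lemma~\ref{lem:uniq}}\label{app:uniq}

Both solutions are continuous in $C^3$, so it suffices to prove equality for $t$ close to $t_0$. In this proof the constants may depend on the two solutions, and $\|\cdot\|$ is the norm of $L^2(I,dx)$. For each curve put
\[
h=\tilde f-f,\quad l=\tilde L-L,\quad \bar L=L+\tilde L,\quad \eta=\tilde\tau-\tau,\quad Z=F-\sigma\tau,\quad A=A(f'),\quad\tilde A=A(\tilde f').
\]
By \eqref{H4}, $|Z|\le CL^{1/2}$ and $|\kk|\le CL$, and likewise for $\tilde f$. Omitting curves with $\bar L=0$, define
\[
N=\sum_i\int_I\la(A_i+\tilde A_i)h_i,h_i\ra\,dx,\qquad Q^2=\sum_i\big(\|h_i'\|^2+\bar L_i^{-3}\|h_i''\|^2\big).
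\]
Since $h(1)=0$, we have $\|h\|_\infty\le\|h'\|$ and $N\le CQ^2$.

\medskip\noindent\emph{Evolution of $N$.} We have $h'=l\tau+\tilde L\eta$ and $\la\tau,\eta\ra=-\frac12|\eta|^2$. Using \eqref{ode} and integrating $LZ=\kk'$ by parts, we get
\[
\int_I\la F,h'\ra\,dx=\int_I\Big(l\big(\tfrac12|\kk|^2-\lambda\big)+l\la Z,\eta\ra-\la\kk,\tilde L\tilde\kk-L\kk\ra-\tfrac12\tilde L\sigma|\eta|^2\Big)dx .
\]
Adding the same identity with the roles of $f$ and $\tilde f$ exchanged gives
\[
\int_I\la F-\tilde F,h'\ra\,dx=\frac{\bar L}2\|\tilde\kk-\kk\|^2+l\int_I\la Z+\tilde Z,\eta\ra\,dx-\frac12\int_I(\tilde L\sigma+L\tilde\sigma)|\eta|^2dx .
\]
The last term is at least $(\frac\lambda2\bar L-C\bar L^2)\|\eta\|^2$. The middle term is at least $-\frac\lambda2\bar L\|\eta\|^2-Cl^2$. From $|h'|^2=l^2+L\tilde L|\eta|^2$ we get $l^2\le|h'|^2$ and $\bar L^2|\eta|^2\le4|h'|^2$. Also $h''=\tilde L^2(\tilde\kk-\kk)+l\bar L\kk$. Therefore
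\begin{equation}\label{mono}
\int_I\la F-\tilde F,h'\ra\,dx\ge\tfrac14\bar L^{-3}\|h''\|^2-C\|h'\|^2 .
\end{equation}
By \eqref{strong} and \eqref{ode},
\[
\tfrac12(A+\tilde A)\pt h=(F-\tilde F)'-\tfrac12(\tilde A-A)(\pt f+\pt\tilde f).
\]
We test this with $h$ and sum over the curves. The boundary terms cancel, because $h(0)\in\R^n$ is common to the three curves and $\Pi\sum_iF_i(0)=\Pi\sum_i\tilde F_i(0)=0$. The map $A$ is Lipschitz, so $|\tilde A-A|\le C|h'|$ and $|\pt A|\le C|\pt f'|$. Together with \eqref{mono} this gives
\begin{equation}\label{Nprime}
\frac{dN}{dt}+Q^2\le C\sum_i\big(\|h_i'\|^2+g\|h_i'\|\|h_i\|\big),
\end{equation}
where $g=1+\|\pt f\|_{H^1(I)}+\|\pt\tilde f\|_{H^1(I)}$ belongs to $L^2(t_0,t_1)$.

\medskip\noindent\emph{Control of $h$.} We claim that for $t$ close to $t_0$
\begin{equation}\label{claim}
\|h_i\|_\infty\le C\,\Omega,\qquad \Omega:=N^{3/8}Q^{1/4}.
\end{equation}
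Note that $N^{1/2}\le C\Omega$. Fix a time and a curve. By symmetry we may assume that $L\ge\tilde L$ and $L>0$ for this curve. Let $y=h-\la h,\tau\ra\tau$. Then
\[
\|y\|\le L^{-1/2}N^{1/2},\qquad \|y''\|\le\|h''\|+CL^2\|h'\|\le CL^{3/2}Q .
\]
The powers of $L$ cancel in $\|y\|^{3/4}\|y''\|^{1/4}\le C\Omega$. Moreover,
\[
\|y\|_\infty\le C\big(\min\{\|y\|,|y(0)|\}+\|y\|^{3/4}\|y''\|^{1/4}\big).
\]
With $\|y\|$ in the minimum this is the Gagliardo--Nirenberg inequality, which also settles the case $\|y\|\le\|y''\|$. In the opposite case use $y(1)=0$, which gives $\|y\|_\infty\le|y(0)|+\|y''\|$.

Since $\Theta(f(t_0))>0$, two of the curves have lengths bounded from below and uniformly independent tangents at the junction. For these two curves $|y(0)|\le C\Omega$. Hence $|h(0)|\le C\Omega$, and then $\|y\|_\infty\le C\Omega$ on all three curves.

For the tangential part consider $q=\la h,f'+\tilde f'\ra$. It satisfies $q(1)=0$ and
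\[
q'=l\bar L+\la h,L^2\kk+\tilde L^2\tilde\kk\ra .
\]
The first term is constant in $x$. The second involves only normal components of $h$, so its $L^1$-norm is at most $CLN^{1/2}$. Thus $\|q\|_\infty\le CL(|h(0)|+N^{1/2})\le CL\Omega$. On the other hand,
\[
q=\la h,\tau\ra\big(L+\tilde L\la\tau,\tilde\tau\ra\big)+\tilde L\la y,\tilde\tau\ra .
\]
If $\la\tau,\tilde\tau\ra\ge-\frac12$ on $I$, this proves \eqref{claim}. For $t$ close to $t_0$, this condition can fail only on a curve that is collapsed at $t_0$. On such a curve $\bar L$ is small, so $\tau$ and $\tilde\tau$ oscillate by less than $\frac14$. If the condition fails, then $\la\tilde\tau,\tau(0)\ra\le0$ and $\la\tau,\tau(0)\ra\ge\frac34$ on $I$. Since $h(0)=\int_I(L\tau-\tilde L\tilde\tau)\,dx$, we get $|h(0)|\ge\frac34L$. Hence $\|h\|_\infty\le2L\le3|h(0)|$, and \eqref{claim} holds again.

\medskip\noindent\emph{Conclusion.} By interpolation, $\|h'\|^2\le C\|h\|Q\le CN^{3/8}Q^{5/4}$. So the right-hand side of \eqref{Nprime} is at most
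\[
CN^{3/8}Q^{5/4}+CgN^{9/16}Q^{7/8}\le Q^2+Cg^{16/9}N .
\]
As $g^{16/9}$ is integrable and $N(t_0)=0$, Gronwall's lemma gives $N=0$. By \eqref{claim}, $h=0$. \qed

\subsection{Proof of Lemma~\ref{lem:loj}}\label{app:loj}

We compare the network with exact elasticae having the same data at the junction. Let $\mathcal Z$ be the finite-dimensional real analytic manifold of all $z=(p,(L_i,T_i,\Phi_i)_{i=1}^3)$ with
\[
p\in\R^n,\qquad L_i\in\R,\qquad T_i,\Phi_i\in\R^{n+1},\qquad |T_i|=1,\qquad\la\Phi_i,T_i\ra=-\lambda_i .
\]
For $z\in\mathcal Z$ and each $i$ we solve the pendulum equation
\begin{equation}\label{pend}
\tau'=L\kk,\qquad \kk'=L\big(\Phi-(\la\Phi,\tau\ra+|\kk|^2)\tau\big),\qquad\tau(0)=T,\quad\kk(0)=0 .
\end{equation}
It preserves the relations $|\tau|=1$, $\la\tau,\kk\ra=0$ and $\frac12|\kk|^2-\la\Phi,\tau\ra=\lambda$. So the solution exists on $\bar I$ and is analytic in $z$.

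For $U=(p,(L_i,\tau_i,\kk_i,\Phi_i)_i)$, with arbitrary $C^1$-maps $\tau_i,\kk_i$, define
\[
\mathcal A(U)=\sum_i\Big(\int_I\Big(\la\kk_i,\tau_i'\ra-\frac{L_i}2|\kk_i|^2+\lambda_iL_i+L_i\la\Phi_i,\tau_i\ra\Big)dx+\la\Phi_i,p-P_i\ra\Big).
\]
Let $U(z)$ be the element given by \eqref{pend}. Then $\mathcal G(z):=\mathcal A(U(z))$ is analytic on $\mathcal Z$. Define the residual
\[
r(z)=\Big|\Pi\sum_i\Phi_i\Big|+\sum_i\Big(|\kk_i(1)|+\Big|p+L_i\int_I\tau_i\,dx-P_i\Big|\Big).
\]
At $U(z)$ the derivatives of $\mathcal A$ with respect to $\kk_i$ and $L_i$ vanish, by \eqref{pend} and the conserved quantities. Those with respect to $p$ and $\Phi_i$ are bounded by $r(z)$. The derivative with respect to $\tau_i$ in a direction $\eta$ is
\[
\la\kk_i(1),\eta(1)\ra+L_i\int_I\big(\la\Phi_i,\tau_i\ra+|\kk_i|^2\big)\la\tau_i,\eta\ra\,dx,
\]
and $\la\tau_i,\eta\ra=-\frac12|\eta|^2$ if $|\tau_i+\eta|=1$. Since $\mathcal A$ is a polynomial, Taylor's formula gives
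\begin{equation}\label{taylor}
|\mathcal A(\tilde U)-\mathcal G(z)|\le C\big(r(z)\,\|\tilde U-U(z)\|_{C^1}+\|\tilde U-U(z)\|_{C^1}^2\big)
\end{equation}
for $z$ in a compact set and $\tilde U$ in a bounded set with $|\tilde\tau_i|=1$. Taking $\tilde U=U(\tilde z)$ with $\tilde z\to z$ shows that $|\nabla\mathcal G(z)|\le Cr(z)$.

Now let $f$ be admissible with $|\E(f)-E_*|\le\rho\le1$. We may assume that $\D(f)\le\rho$, since otherwise the claim is trivial. Put $z=(p,(L_i,\tau_i(0),F_i(0))_i)$, using the virtual tangent on a collapsed curve. By \eqref{H4}, $z$ lies in a fixed compact set $\mathcal Z_0\subset\mathcal Z$.

Let $\tilde U$ consist of $p$, the lengths, tangents and curvatures of $f$, and the vectors $F_i(0)$. Then $\mathcal A(\tilde U)=\E(f)$. By \eqref{ode}, the curves of $f$ solve \eqref{pend} with $\Phi$ replaced by $F(x)$, and $|F(x)-F(0)|\le C\D(f)^{1/2}$. Gronwall's lemma and the boundary conditions of $f$ give
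\[
\|\tilde U-U(z)\|_{C^1}+r(z)\le C\D(f)^{1/2}.
\]
With \eqref{taylor} we conclude that
\begin{equation}\label{reduce}
|\E(f)-\mathcal G(z)|\le C\D(f),\qquad|\nabla\mathcal G(z)|\le C\D(f)^{1/2}.
\end{equation}

\L ojasiewicz's inequality \cite{Loj} states that near each critical point $z_*$ of an analytic function one has $|\mathcal G-\mathcal G(z_*)|\le C|\nabla\mathcal G|^\gamma$ for some $\gamma\in(1,2)$. The set $\{z\in\mathcal Z_0:\mathcal G=E_*,\ \nabla\mathcal G=0\}$ is compact. So $|\mathcal G-E_*|\le C|\nabla\mathcal G|^\gamma$ holds, with a single $\gamma$, on a neighbourhood of it. If $\rho$ is small, \eqref{reduce} and compactness force $z$ into this neighbourhood. The claim then follows from \eqref{reduce}. \qed

\end{document}
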